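\documentclass[a4paper,12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\T}{\mathscr{T}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\str}{\operatorname{Tr}_s}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\title[Equivariant analytic torsion forms]
{\v{C}ech deformation, excision\\ and equivariant analytic torsion forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a gluing formula for the equivariant analytic torsion forms of a
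fibration covered by finitely many pieces. The pieces may have corners, and no
product structure is required. The case of two pieces, product data and trivial
group is the theorem of Puchol, Zhang and Zhu. In positive degree, we also prove
a cut-and-paste formula along a hypersurface which need not be transversal to the
fibers. Both proofs deform the de Rham differential by a bounded operator.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Ray and Singer \cite{rs} introduced the analytic torsion of a flat vector bundle
as a counterpart of the Reidemeister-Franz torsion. The two invariants were
compared by Cheeger \cite{c}, M\"uller \cite{mu} and Bismut-Zhang \cite{bz}.
Bismut and Lott \cite{bl} extended the analytic torsion to an even form on the
base of a fibration, and Bismut and Goette \cite{bg} constructed its equivariant
version. In Igusa's axiomatic approach \cite{ig}, the comparison of these forms
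with topological torsions rests on two properties. One is functoriality, proved by
Ma \cite{ma}. The other is a gluing formula. See \cite{g} for a survey.

For a single manifold, gluing formulas are due to L\"uck \cite{lu}, who allows
finite group actions, to Vishik \cite{vi}, to Br\"uning and Ma \cite{bm}, who
allow general metrics, and to Lesch \cite{les}, who allows singularities away from
the cut. For torsion forms, Zhu \cite{z1,z2} formulated the gluing formula and
proved two special cases. Puchol, Zhang and Zhu \cite{pzz} proved it for all flat
vector bundles, and applied it in \cite{pzz2}. Yan \cite{yan} found a second
proof, and Zhu \cite{z3} compared the absolute and relative boundary conditions.

These gluing formulas for torsion forms share four restrictions.
\begin{itemize}
\item[-] There is no group action.
\item[-] The metrics and the horizontal distribution are products near the cut.
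\item[-] There are two pieces, with smooth boundaries.
\item[-] The cut is transversal to every fiber.
\end{itemize}
The nearest result to a non-transversal cut that we know is in the work of Puchol
and Yan \cite{py}. They excise a bundle of small balls over an open part of the
base, for the torsion normalized by that of the trivial bundle.

Theorem \ref{thm-main} below removes the first three restrictions simultaneously.
Theorem \ref{thm-exc} removes the fourth. We now describe these results.
\\

\noindent\textbf{Equivariant analytic torsion forms.}
Let $\pi:M\to S$ be a smooth fibration with closed fiber $Z$ of dimension $n$.
Throughout, $S$ is closed and connected. Let $T^HM$ be a horizontal distribution,
$g^{TZ}$ a metric on $TZ$, and $(F,\n^F)$ a flat complex vector bundle with an
arbitrary Hermitian metric $h^F$. A compact Lie group $G$ acts on $M$ and $F$,
preserving each fiber of $\pi$ and all these data. We fix $g\in G$.

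We call an open set $U\subseteq M$ \emph{admissible} if
\begin{itemize}
\item[-] it is preserved by $G$ and by the flows of horizontal lifts of vector
fields on $S$;
\item[-] its fiber $Z_U$ is bi-Lipschitz homeomorphic to the interior of a compact
manifold with smooth, possibly empty, boundary.
\end{itemize}
The main example is the interior of an invariant subfibration by manifolds with
corners, with $T^HM$ tangent to the faces.

Let $\E_U$ be the bundle of $F$-valued $L^2$-forms on $Z_U$, with number operator
$N$. Let $d$ be the maximal closed extension of the fiberwise de Rham operator,
and $d^*$ its Hilbert space adjoint. On a smooth boundary this gives the absolute
boundary condition. By \cite[Props. 3.4, 3.7]{bl}, the de Rham operator of $M$ and
its adjoint are the flat superconnections
\begin{equation}\label{eq-A}
A=d+\n+i_T\;,\qquad A^*=d^*+\n+\omega-T^*\wedge\;.
\end{equation}
Here $\n$ is the horizontal Lie derivative, $T$ is the curvature of $T^HM$, and
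the $1$-form $\omega$ acts by smooth bundle endomorphisms. Set
\begin{equation}
X_t=\frac{\sqrt t}{2}(d^*-d)+B_t\;,\qquad
B_t=\frac{\omega}{2}-\frac{1}{2\sqrt t}\big(T^*\wedge+i_T\big)\;.
\end{equation}
Let $f(x)=xe^{x^2}$ and $\kappa(t)=f'(i\sqrt t/2)$. Let $\varphi$ multiply
$2k$-forms on $S$ by $(2\pi i)^{-k}$. For a graded $G$-bundle $E$ with number
operator $N^E$, put $\chi_g(E)=\str[g]$ and $\chi'_g(E)=\str[gN^E]$.
With $H=H^\bullet(Z_U,F)$ and $\tau>0$, we define
\begin{equation}\label{eq-def}
\begin{split}
\alpha_U(t)&=\varphi\str\Big[g\frac N2f'(X_t)\Big]\;,\\
\T^\tau_g(U)&=-\int_\tau^\infty\Big\{\alpha_U(t)-\frac{\chi'_g(H)}2
-\Big(\frac{n\chi_g(H)}4-\frac{\chi_g'(H)}2\Big)\kappa(t)\Big\}\frac{dt}t\;.
\end{split}
\end{equation}
If $Z_U$ has smooth boundary, $\T_g(U)$ denotes the constant term in the expansion
of $\T_g^\tau(U)$ as $\tau\to0$ (see \S\ref{ss-atf}). For closed fibers it is a
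limit, and it is the torsion form of \cite{bl,bg}. For $g=1$ and product data it
is again a limit, and it is the torsion form of \cite{z1,pzz}.

Let $Q^S$ be the space of complex even forms on $S$, and $Q^{S,0}$ the subspace of
exact ones.
\\

\noindent\textbf{Gluing formula for a finite cover.}
Let $M_\emptyset\subseteq M$ be admissible, for instance $M_\emptyset=M$. Let
$U_1,\dots,U_m$ be $G$-invariant open sets covering its closure. We assume that
\begin{equation}
M_I=M_\emptyset\cap\bigcap_{i\in I}U_i
\end{equation}
is admissible or empty for every $I\subseteq\{1,\dots,m\}$, and denote its fiber
by $Z_I$. The augmented \v{C}ech-de Rham complex gives the Mayer-Vietoris spectral
sequence $(E_r,d_r)$ of flat vector bundles over $S$, with
\begin{equation}
E_1^{k,l}=\bigoplus_{|I|=k}H^l(Z_I,F)\;,\qquad E_{m+1}=0\;.
\end{equation}
We grade it by total degree. We give $E_1$ the $L^2$-metric, and $E_{r+1}$ the
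metric induced from $E_r$ by Hodge theory. Let $\T_g(E_r,d_r)$ be the finite
dimensional torsion form (see \S\ref{ss-tf}).

\begin{thm}\label{thm-main}
The sum $\sum_I(-1)^{|I|}\T_g^\tau(M_I)$ converges in $\mathscr C^\infty$ as
$\tau\to0$, and
\begin{equation}
\lim_{\tau\to0}\sum_I(-1)^{|I|}\T^\tau_g(M_I)+\sum_{r=1}^m\T_g(E_r,d_r)
\in Q^{S,0}\;.
\end{equation}
\end{thm}

\begin{cor}\label{cor-two}
Suppose that $m=2$ and that the $Z_I$ have smooth boundaries. Let $\mathscr H$ be
the Mayer-Vietoris long exact sequence with its $L^2$-metrics, with
$H^k(Z_\emptyset,F)$ in degree $3k$. Then
\begin{equation}
\T_g(M_\emptyset)-\T_g(M_1)-\T_g(M_2)+\T_g(M_1\cap M_2)+\T_g(\mathscr H)
\in Q^{S,0}\;.
\end{equation}
\end{cor}

The main theorem of \cite{pzz} is the case of Corollary \ref{cor-two} in which
$g=1$, $M_\emptyset=M$, and $M_1\cap M_2$ is a cylinder on which $T^HM$, $g^{TZ}$
and $h^F$ are products. For non-product data no boundary term appears in the
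formula. We do not compute the boundary anomaly of an individual $\T_g(M_I)$. When
there are corners, only the alternating sum is given a meaning at $\tau=0$.
\\

\noindent\textbf{Cutting without transversality.}
Let $M^{11}$ and $M^{22}$ be two fibrations over $S$ with closed fibers and data
as above. Suppose that a closed invariant hypersurface $\Sigma$ divides $M^{aa}$
into invariant parts $M^a_-$ and $M^a_+$, for $a=1,2$. Suppose also that the two
fibrations share an invariant tubular neighborhood $W$ of $\Sigma$, on which the
projections, the sides, the actions and all the data agree. We impose no condition
on $\pi|_\Sigma$. For example, $\Sigma$ may bound a small ball in the total space.
The parts $M^a_\pm$ then need not be fibrations, and have no torsion forms.
Nevertheless,
\begin{equation}
M^{ab}=M^a_-\cup_\Sigma M^b_+\longrightarrow S\;,\qquad a,b\in\{1,2\}\;,
\end{equation}
are proper submersions, hence fibrations. Let $Z^{ab}$ be their fibers.

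Choose an invariant smooth function $\zeta$ on $W$, equal to $0$ near the negative
end and to $1$ near the positive end. Over $W$, the matrix
$J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ acts on pairs of
forms. On $\Omega^\bullet(Z^{11},F)\oplus\Omega^\bullet(Z^{22},F)$, set
\begin{equation}
v_\theta=d+\theta\,d\zeta\wedge J\;,\qquad\theta\in[0,\pi/2]\;.
\end{equation}
This complex amounts to gluing the two sides by the rotation $e^{\theta J}$.
Expanding the differential around $\theta$ gives a spectral sequence
$(E_r^\theta,d_r)$ of flat Hermitian bundles (see \S\ref{s-large}), with
\begin{equation}
E_1^0=H^\bullet(Z^{11}\sqcup Z^{22},F)\;,\qquad
E_1^{\pi/2}=H^\bullet(Z^{12}\sqcup Z^{21},F)\;.
\end{equation}
The rank of $E_1^\theta$ may jump, but we will see that the $E_\infty^\theta$ form
a smooth path of flat bundles. Let $L_g(E_\infty)$ be the transgression form
\eqref{eq-L} of this path. We define a finite dimensional correction term by
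\begin{equation}
\mathscr R_g=\sum_{r\geqslant1}
\Big(\T_g(E_r^0,d_r)-\T_g(E_r^{\pi/2},d_r)\Big)^{[>0]}-L_g(E_\infty)\;,
\end{equation}
where $[>0]$ denotes the part of positive degree.

\begin{thm}\label{thm-exc}
We have
\begin{equation}\label{eq-exc}
\sum_{a,b}(-1)^{a+b}\T_g(M^{ab})^{[>0]}+\mathscr R_g\in Q^{S,0}\;.
\end{equation}
Modulo $Q^{S,0}$, the form $\mathscr R_g$ depends on the metrics and the
horizontal distributions only through the $L^2$-metrics on the four bundles
$H^\bullet(Z^{ab},F)$.
\end{thm}

The omitted degree $0$ concerns one fiber at a time. There Sard's theorem provides
a transversal cut inside $W$, and Corollary \ref{cor-two} applies.

If $\pi_1(S)$ is finite, then $H=H^\bullet(Z,F)$ has an invariant flat metric
$h_0$. With $\widetilde f_g$ as in \S\ref{ss-tf}, put
\begin{equation}
\mathbf t_g(M)=\big(\T_g(M)+\widetilde f_g(H,h_0,h_{L^2})\big)^{[>0]}
\in Q^S/Q^{S,0}\;.
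\end{equation}
For $h^F$ flat and $g=1$, this is the Bismut-Lott torsion class of \cite{g,pzz2},
up to normalization. We obtain additivity for arbitrary cuts.

\begin{cor}\label{cor-exc}
If $\pi_1(S)$ is finite, then
$\mathbf t_g(M^{11})+\mathbf t_g(M^{22})=\mathbf t_g(M^{12})+\mathbf t_g(M^{21})$.
\end{cor}

\noindent\textbf{Bounded deformations.}
We neither stretch the metric nor use a Witten potential. To prove Theorem
\ref{thm-main}, we consider $d+\e\delta$, where $\delta$ is the \v{C}ech
differential. Since $\delta$ is bounded on $L^2$, the limit $\e\to0$ is a regular
perturbation problem, and it produces the spectral sequence. For large $\e$, a
partition of unity gives a large spectral gap. The variation in between is local,
and it cancels by a Clifford symmetry. For Theorem \ref{thm-exc}, the same
perturbation theory carries a rigidity formula across the jumps of the cohomology
of $v_\theta$.

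Several ideas are borrowed. Integration of a closed form over a two-parameter
contour comes from Bismut-Lebeau \cite{ble} and Ma \cite{ma}. Torsion forms of
filtered complexes were studied by Ma \cite{ma} and Goette \cite{g2}. The link
between small eigenvalues and spectral sequences goes back to Mazzeo-Melrose
\cite{mm} and, for deformations of elliptic complexes, Farber \cite{fa}. Rotations
of a gluing condition were used by Vishik \cite{vi}, Bunke \cite{bu} and Lesch
\cite{les}. Rigidity for cohomology of constant rank is due to Bismut and Goette
\cite{bg}, and Lemma \ref{lem-rig} and the form $L_g$ are versions of their
constructions.
\\

The plan is the following. In \S\ref{s-pre}, we collect estimates and facts on
torsion forms. In \S\ref{s-glue}, we deduce Theorem \ref{thm-main} from three
intermediate results, which are proved in \S\ref{s-closed}, \S\ref{s-small} and
\S\ref{s-large}. In \S\ref{s-exc}, we treat non-transversal cuts.
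\\

\noindent\textbf{Notations.}
Brackets are supercommutators, and $\beta^{[j]}$ is the part of degree $j$ of a
form $\beta$. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_r$ for the
Schatten (quasi-)norms. Estimates are uniform on $S$. For continuous forms,
$\equiv$ means equality modulo the $\mathscr C^0$-closure of $Q^{S,0}$. By de
Rham's theorem, a smooth form in this closure is exact.

\section{Preliminaries}\label{s-pre}

We set up a functional calculus in \S\ref{ss-fc}. Finite dimensional torsion forms
are recalled in \S\ref{ss-tf}. The definition \eqref{eq-def} is justified in
\S\ref{ss-atf}.

\subsection{Functional calculus and some estimates}\label{ss-fc}

Let $V$ be an odd skew-adjoint operator on a graded Hilbert space, with
$\|(1-V)^{-1}\|_p<\infty$ for some integer $p\geqslant1$. Let $B$ be an odd form
of positive degree in $q$ Grassmann variables, with bounded operator coefficients.
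Set
\[
X=V+B\;,\qquad K=2+\|B\|+\|(1-V)^{-1}\|_p\;.
\]
Let $\Gamma$ be the oriented boundary of the strip $|\mathrm{Re}\,\lambda|<1$. For
$\lambda\in\Gamma$, we have
\begin{equation}\label{eq-res}
R_\lambda:=(\lambda-X)^{-1}=\sum_{k=0}^qR^0_\lambda(BR^0_\lambda)^k\;,\qquad
R^0_\lambda=(\lambda-V)^{-1}\;,\qquad\|R_\lambda^0\|\leqslant1\;.
\end{equation}
The letter $\phi$ denotes an element of the algebra spanned by the functions
$x^ke^{cx^2}$ with $c>0$. The formula
$\phi(X)=\frac1{2\pi i}\int_\Gamma\phi(\lambda)R_\lambda\,d\lambda$ defines a
homomorphism, and $X\phi(X)=(x\phi)(X)$. We will use two elementary inequalities,
for a compact operator $Y$ and for $\mu\in\R\setminus\{0\}$:
\begin{equation}\label{eq-elem}
\|Y\|_1^2\leqslant\|Y\|\,\|Y\|_{1/2}\;,\qquad
|\lambda-i\mu|^{-1}\leqslant|\lambda|/|\mu|\;.
\end{equation}

\begin{lemma}\label{lem-fc}
The following hold, with constants depending only on $\phi,p,q$ and $k$.
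\begin{itemize}
\item[(a)] $\|\phi(X)\|_{1/2}\leqslant CK^C$.
\item[(b)] If $|V|\geqslant\mu\geqslant1$, then
$\|\phi(X)\|_1\leqslant C_kK^{C_k}\mu^{-k}$ for every $k$.
\item[(c)] Let $P$ be an even orthogonal projection, and let $X'=V'+PB'P$ be an
operator of the same kind on $\im P$. Define $K'$ from $V'$ and $B'$. If
$\|R^0_\lambda-(\lambda-V')^{-1}P\|\leqslant\eta|\lambda|$ on $\Gamma$ and
$\|B-B'\|\leqslant\eta$, then
\[
\|\phi(X)-\phi(X')P\|_1\leqslant C(KK')^C\eta^{1/2}\;.
\]
\item[(d)] Let $X$ vary by a smooth bounded perturbation, with derivative $\dot X$
at a given point. If $\gamma$ is a fixed even bounded operator commuting with $X$
and $\dot X$ at that point, then the derivative of $\str[\gamma\phi(X)]$ there is
\[
\tfrac12\str\big[\gamma\dot X\big(\phi'(X)+\phi'(-X)\big)\big]\;.
\]
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq-res}, $\|R_\lambda\|_p\leqslant C|\lambda|K^{q+1}$. Each
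$x^ke^{cx^2}$ is a product of $2p$ elements of our algebra, so (a) follows from
H\"older's inequality. For (b), write $\phi(X)=(x^{2k}\phi)(X)X^{-2k}$, use
$\|X^{-1}\|\leqslant CK^q/\mu$, and apply (a) and \eqref{eq-elem}. For (c), compare
the expansions \eqref{eq-res} term by term. This bounds the operator norm of the
difference by $C(KK')^C\eta$, and we conclude in the same way.

In (d), the factorization above shows that $\phi(X)$ is differentiable in trace
norm. Its derivative is
$\frac1{2\pi i}\int_\Gamma\phi(\lambda)R_\lambda\dot XR_\lambda\,d\lambda$.
Splitting $R_\lambda$ into its even and odd parts and using cyclicity, we get
\[
\str\big[\gamma e^{cX^2}R_\lambda\dot XR_\lambda\big]
=\tfrac12\str\big[\gamma\dot X\big((\lambda-X)^{-2}+(\lambda+X)^{-2}\big)
e^{cX^2}\big]\;.
\]
We integrate against $\phi$ and let $c\to0$. Since
$e^{cX^2}=e^{cV^2}+\OO(\sqrt c)$ tends strongly to $1$, we obtain (d).
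\end{proof}

For even $\phi$, the derivative in (d) vanishes. We deduce a McKean-Singer
formula: if $\gamma$ commutes with $V$ and $B$, then
\begin{equation}\label{eq-ms}
\str[\gamma\phi(X)]=\phi(0)\str\big[\gamma|_{\Ker V}\big]
\qquad\text{for }\phi\text{ even}.
\end{equation}
Moreover, this number is unchanged if we add to $V$ a bounded odd skew-adjoint
operator commuting with $\gamma$.

\subsection{Torsion forms}\label{ss-tf}

Let $(E,\n^E,\partial)$ be a complex of flat $G$-bundles of finite rank on $S$,
with invariant metric $h$ and cohomology $H$. Set $\omega^E=h^{-1}\n^Eh$ and
\begin{equation}\label{eq-tf}
\begin{split}
\alpha_E(t)&=\varphi\str\Big[g\frac{N^E}2
f'\Big(\frac{\sqrt t}2(\partial^*-\partial)+\frac{\omega^E}2\Big)\Big]\;,\\
\T_g(E,\partial)&=-\int_0^\infty\Big\{\alpha_E(t)-\frac{\chi_g'(H)}2
-\frac{\chi'_g(E)-\chi'_g(H)}2\kappa(t)\Big\}\frac{dt}t\;,\\
f_g(E,h)&=\sum_k(2\pi i)^{-k}\str\big[gf(\omega^E/2)\big]^{[2k+1]}\;.
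\end{split}
\end{equation}
The form $f_g(E,h)$ is closed. A path of metrics from $h_0$ to $h_1$ gives such a
form on $S\times[0,1]$. Its integral over $[0,1]$ is a class
$\widetilde f_g(E,h_0,h_1)\in Q^S/Q^{S,0}$, independent of the path, with
differential $f_g(E,h_1)-f_g(E,h_0)$.

We recall the following facts from \cite[\S II]{bl}. They extend to our setting by
splitting $E$ into the eigenbundles of $g$. If $P$ is the harmonic projection,
then $\omega^H=P\omega^EP$. We have
\begin{equation}\label{eq-lim}
\alpha_E(t)=\tfrac12\chi'_g(E)+\OO(t)\ \ (t\to0)\;,\qquad
\alpha_E(t)=\tfrac12\chi'_g(H)+\OO(t^{-1/2})\ \ (t\to\infty)\;,
\end{equation}
and $d\T_g(E,\partial)=f_g(E,h)-f_g(H,h^H)$. Consequently,
\begin{equation}\label{eq-anom}
\T_g(E,\partial,h_1)-\T_g(E,\partial,h_0)\equiv
\widetilde f_g(E,h_0,h_1)-\widetilde f_g(H,h^H_0,h^H_1)\;.
\end{equation}
For $g=1$ and exact complexes, \cite[Thms. A1.1, A1.2]{bl} characterize the torsion
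form modulo exact forms by four properties. Its differential is $f_g(E,h)$. It
commutes with pull-back. It depends smoothly on the data. It vanishes on split
complexes, that is, on flat orthogonal sums of isometric isomorphisms.

Now let $A_\theta$ be a smooth family of invariant flat superconnections on a
fixed Hermitian bundle. Put $C=\frac12(A_\theta^*+A_\theta)$ and
$X=\frac12(A_\theta^*-A_\theta)$. A dot denotes $\partial/\partial\theta$.

\begin{lemma}\label{lem-rig}
We have
$\frac\partial{\partial\theta}\str\big[g(xf'-f)(X)\big]
=-\frac12\,d\str\big[g\dot Cf''(X)\big]$.
\end{lemma}

\begin{proof}
Flatness gives $[C,X]=0$ and $C^2=-X^2$, so $[C,\dot C]=-[X,\dot X]$. Hence
\[
d\str\big[g\dot Cf''(X)\big]=\str\big[g[C,\dot C]f''(X)\big]
=-2\str\big[g\dot XXf''(X)\big]\;.
\]
Since $(xf'-f)'=xf''$, the result follows from Lemma \ref{lem-fc}(d).
\end{proof}

Let $(E^\theta)_{\theta_0\leqslant\theta\leqslant\theta_1}$ be a smooth path of
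graded flat Hermitian $G$-bundles. We identify them by graded equivariant
isometries and put $C=\n^{E^\theta}+\frac12\omega^{E^\theta}$. We define
\begin{equation}\label{eq-L}
L_g(E)=-\sum_{j>0}\frac1{2j}\int_{\theta_0}^{\theta_1}
\varphi\str\big[g\dot Cf''(\omega^{E^\theta}/2)\big]^{[j]}d\theta\;.
\end{equation}
Another identification adds a term $[C,b]$ to $\dot C$, hence an exact form to
$L_g(E)$. By Lemma \ref{lem-rig}, $dL_g(E)$ is the part of degree $>1$ of
$f_g(E^{\theta_1},h)-f_g(E^{\theta_0},h)$. Applying this over $S\times[0,1]$ to
two families of metrics $h,h'$, we get
\begin{equation}\label{eq-Lanom}
L_g(E,h')-L_g(E,h)\equiv
\big(\widetilde f_g(E^{\theta_1},h,h')-\widetilde f_g(E^{\theta_0},h,h')\big)^{[>0]}\;.
\end{equation}

\subsection{Analytic torsion forms}\label{ss-atf}

Let $U$ be admissible, and fix $p=n+1$. On each fiber, $d$ has closed range and
cohomology $H^\bullet(Z_U,F)$, and it has a right inverse $\mathscr G_0$ on $\im d$
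with $\|\mathscr G_0\|_p<\infty$. For a smooth boundary, this is the Hodge theorem
for the absolute boundary condition (see \cite[\S4]{brl}) together with Weyl's law.
The general case follows, because a bi-Lipschitz homeomorphism induces a bounded
isomorphism of the maximal $L^2$ de Rham complexes \cite{te}.

Near $s_0\in S$, we trivialize $M$, $U$ and $F$ by parallel transport along the
horizontal lifts of rays from $s_0$. In this \emph{radial trivialization}, $d$ and
$g$ are constant, and the scalar product is $\langle h_s\cdot,\cdot\rangle$ with
$h_s$ smooth in norm and $h_{s_0}=1$. At $s_0$, the connection $\n$ is the trivial
one and $\omega$ is the differential of $h_s$.

The orthogonal projections $P'_s$ and $P''_s$ onto the fixed subspaces $\Ker d$ and
$\im d$ are smooth in $s$. So is the harmonic projection $P=P'-P''$. If $w$ is
harmonic at $s_0$, then $P_sw-w\in\im d$ is orthogonal to $w$ at $s_0$.
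Differentiating the norm of $P_sw$, we get
\begin{equation}\label{eq-omH}
\omega^H=P\omega P\;.
\end{equation}
Put $\mathscr G=(1-P')\mathscr G_0P''$. The partial inverse of $V=\frac12(d^*-d)$ is
$V^{-1}=2(\mathscr G^*-\mathscr G)$, which is smooth in $s$ for $\|\cdot\|_p$. We
have
\begin{equation}\label{eq-smooth}
(\lambda-\sqrt tV)^{-1}=\lambda^{-1}P+V^{-1}(\lambda V^{-1}-\sqrt t)^{-1}\;,\qquad
\|(\lambda V^{-1}-\sqrt t)^{-1}\|\leqslant\frac{|\lambda|}{\sqrt t}\;.
\end{equation}
Thus the resolvent is smooth in $s$ for $\|\cdot\|_p$, with derivatives of
polynomial growth in $\lambda$. Therefore $\phi(X_t)$ is smooth in trace norm. This
persists under smooth bounded odd skew-adjoint perturbations of $V$. By
\eqref{eq-res}, \eqref{eq-ms} and \eqref{eq-smooth}, in each $\mathscr C^k$-norm,
\begin{equation}\label{eq-Ck}
\alpha_U(t)=\OO(t^{-C_k})\ \ (t\to0)\;,\qquad
\alpha_U(t)=\tfrac12\chi_g'(H)+\OO(t^{-1/2})\ \ (t\to\infty)\;.
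\end{equation}
Hence $\T_g^\tau(U)$ is a smooth form.

It remains to define $\T_g(U)$ when $\partial Z_U$ is smooth. This is not used in
the proof of Theorem \ref{thm-main}. By rescaling the Grassmann variables,
\begin{equation}\label{eq-scale}
\str[gN\phi(aX_t)]^{[j]}=a^j\str[gN\phi(X_{a^2t})]^{[j]}\qquad\text{for }a>0\;.
\end{equation}
So it suffices to study $\str[gNe^{tX_1^2}]$. The operator $-4X_1^2$ is of Laplace
type. Its boundary conditions $i_\nu w=i_\nu X_1w=0$, with $\nu$ the normal vector,
differ from the absolute ones by terms of lower order. We use the classical
parametrix for such problems \cite{gr}. Up to any given order in $t$, the heat
kernel is locally a finite sum of terms
\[
t^{\frac{k-n}2}a_k\Big(x,\frac{x-y}{\sqrt t}\Big)\qquad\text{and}\qquad
t^{\frac{k-n}2}b_k\Big(x',\frac{x'-y'}{\sqrt t},\frac{x_n}{\sqrt t},
\frac{y_n}{\sqrt t}\Big)\;.
\]
Here $(x',x_n)$ are geodesic collar coordinates, and $a_k,b_k$ are smooth, also in
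$s$, and rapidly decreasing in the rescaled variables. The expansion may be
differentiated in $t$. The isometry $g$ preserves $x_n$. Taylor's formula normal to
its fixed point set then expands $\alpha_U(t)$ in integer powers of $\sqrt t$. By
\eqref{eq-Ck} and interpolation, the expansion holds in $\mathscr C^\infty$. Hence
$\T_g^\tau(U)$ expands in $\log\tau$ and integer powers of $\sqrt\tau$, and its
constant term $\T_g(U)$ is well-defined.

\section{The gluing formula for a finite cover}\label{s-glue}

We introduce the deformation in \S\ref{ss-def}. In \S\ref{ss-int}, we state three
results about it and derive Theorem \ref{thm-main} and Corollary \ref{cor-two}.

\subsection{A two-parameter deformation}\label{ss-def}

Let $(e_I)$ be the standard basis of $\Lambda(\C^m)$. Extending forms by zero, set
\begin{equation}
\E=\bigoplus_Ie_I\otimes\E_{M_I}\subseteq\Lambda(\C^m)\widehat\otimes\E_M\;.
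\end{equation}
Let $\delta_i=1_{U_i}e_i\wedge$ and $\delta=\sum_i\delta_i$. These operators are
bounded, preserve $\Dom d$ and anticommute with $d$. The adjoint $\delta_i^*$ on
$\E$ is the contraction with $e_i$. Thus
\begin{equation}\label{eq-car}
[\delta_i,\delta_j]=0\;,\qquad[\delta_i,\delta_i^*]=1_{U_i}\;,\qquad
[\delta_i,\delta_j^*]=0\ \text{ for }i\neq j\;.
\end{equation}
Let $N_i$ be the projection onto the summands with $i\in I$. Then
$\check N=\sum_iN_i$ is the \v{C}ech degree. For $t>0$ and $u\geqslant0$, set
\begin{equation}
\begin{split}
X_{t,u}&=X_t+\frac{\sqrt u}2(\delta^*-\delta)\;,\\
\alpha_1(t,u)&=\varphi\str\Big[g\frac N2f'(X_{t,u})\Big]\;,\qquad
\alpha_2(t,u)=\varphi\str\Big[g\frac{\check N}2f'(X_{t,u})\Big]\;.
\end{split}
\end{equation}
Put $\check c=\sum_I(-1)^{|I|}|I|\,\chi_g(H^\bullet(Z_I,F))$ and
$c_r=\chi'_g(E_r)$. By \eqref{eq-ms},
\begin{equation}\label{eq-u0}
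\alpha_1(t,0)=\sum_I(-1)^{|I|}\alpha_{M_I}(t)\;,\qquad
\alpha_2(t,0)=\check c/2\;.
\end{equation}
The integrand attached to the complex $(\E,d+\e\delta)$ is
$\alpha(t;\e)=(\alpha_1+\alpha_2)(t,\e^2t)$. We write
$\alpha^{(0)}=\alpha(\cdot\,;0)$, and $\alpha^{(r)}=\alpha_{E_r}$ for
$r\geqslant1$.

\subsection{Three intermediate results}\label{ss-int}

\begin{thm}\label{thm-closed}
For $t,u>0$, we have
$t\frac\partial{\partial t}\alpha_2-u\frac\partial{\partial u}\alpha_1\in Q^{S,0}$.
\end{thm}

\begin{thm}\label{thm-small}
\textup{(a)} For $\e>0$, the complex $(\E,d+\e\delta)$ is exact. For fixed
$\e,\tau>0$, both $\alpha_1$ and $\alpha_2$ are $\OO(u^{-\infty})$ as $u\to\infty$,
uniformly in $\tau\leqslant t\leqslant u/\e^2$.

\textup{(b)} As $t\to0$, we have
\begin{equation}
\alpha_1(t,0)=\OO(t^\infty)\;,\qquad
\int_0^\infty\Big|\alpha_2(t,u)-\frac{\check c}2\kappa(u)\Big|\frac{du}u
=\OO(t^\infty)\;.
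\end{equation}
\end{thm}

\begin{thm}\label{thm-large}
Let $\ell\geqslant1$ be such that $d_r=0$ for $r>\ell$. For fixed $\tau>0$, as
$\e\to0$,
\begin{equation}\label{eq-large}
\int_\tau^\infty\Big(\alpha(t;\e)-\frac{c_{\ell+1}}2\Big)\frac{dt}t
=\sum_{r=0}^\ell\int_{\e^{2r}\tau}^\infty
\Big(\alpha^{(r)}(t)-\frac{c_{r+1}}2\Big)\frac{dt}t+o(1)\;.
\end{equation}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Since $d_r$ raises $\check N$ by $r$, we may take $\ell=m$. By Theorem
\ref{thm-small}(a), $E_{m+1}=0$. Hence $c_{m+1}=0$ and $\chi_g(E_1)=0$. By
\eqref{eq-def} and \eqref{eq-u0},
\begin{equation}\label{eq-sum}
\sum_I(-1)^{|I|}\T_g^\tau(M_I)=-\int_\tau^\infty
\Big\{\alpha_1(t,0)+\frac{c_1-\check c}2\big(\kappa(t)-1\big)\Big\}\frac{dt}t\;.
\end{equation}
By Theorem \ref{thm-small}(b), \eqref{eq-Ck} and interpolation,
$\alpha_1(t,0)=\OO(t^\infty)$ in every $\mathscr C^k$-norm. This proves the
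convergence.

We integrate $\alpha_1\frac{dt}t+\alpha_2\frac{du}u$ over the boundary of the
triangle $\tau\leqslant t\leqslant u/\e^2$, $u\leqslant u_0$, and let
$u_0\to\infty$. Put $\Psi(x)=\int_x^\infty\kappa(t)\frac{dt}t$. By Theorems
\ref{thm-closed} and \ref{thm-small},
\begin{equation}\label{eq-contour}
\int_\tau^\infty\alpha(t;\e)\frac{dt}t\equiv
\int_{\e^2\tau}^\infty\alpha_2(\tau,u)\frac{du}u
=\frac{\check c}2\Psi(\e^2\tau)+\OO(\tau^\infty)\;,
\end{equation}
uniformly in $\e$. Let
$\mathbf T^\tau=\sum_I(-1)^{|I|}\T^\tau_g(M_I)+\sum_r\T_g(E_r,d_r)$. By Theorem
\ref{thm-large}, \eqref{eq-tf} and \eqref{eq-sum}, the left hand side of
\eqref{eq-contour} equals
\[
-\mathbf T^\tau-\frac{c_1-\check c}2\Psi(\tau)
+\sum_{r=1}^m\frac{c_r-c_{r+1}}2\Psi(\e^{2r}\tau)+o(1)\;.
\]
We have $\Psi(x)=\Psi_0-\log x+\OO(x)$ for a constant $\Psi_0$. The terms in
$\Psi_0-\log\tau$ cancel, because $\sum_r(c_r-c_{r+1})=c_1$. We obtain
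\[
\mathbf T^\tau\equiv\Big(\check c-\sum_{r=1}^mr(c_r-c_{r+1})\Big)\log\e
+\OO(\tau)+o(1)\;,
\]
where $\OO(\tau)$ is uniform in $\e$, and $o(1)$ refers to $\e\to0$ with $\tau$
fixed. The left hand side does not depend on $\e$, so the coefficient of $\log\e$
vanishes. Letting $\e\to0$ and then $\tau\to0$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-two}]
The limit in Theorem \ref{thm-main} is the alternating sum of the constant terms
$\T_g(M_I)$. It remains to show that
\begin{equation}\label{eq-les}
\T_g(E_1,d_1)+\T_g(E_2,d_2)\equiv\T_g(\mathscr H)\;.
\end{equation}
Splitting into eigenbundles, we may assume that $g=1$. Up to signs and a regrading
which preserves parity, $E_1$ is $\mathscr H$ with every third arrow, the
connecting map, replaced by zero. The connecting maps induce isomorphisms between
the summands of $E_2$, and $d_2$ consists of their inverses, up to sign. These
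signs do not affect torsion forms.

This construction of $E_1$ and $E_2$ makes sense for any exact complex $\mathscr H$
of flat Hermitian bundles. The left hand side of \eqref{eq-les} is then natural and
smooth in the data, and its differential is $f_g(\mathscr H,h)$. If $\mathscr H$ is
split, then $E_2$ is split, and $E_1$ is the sum of a split complex and a complex
with zero differential. So the left hand side vanishes in this case. The
characterization recalled in \S\ref{ss-tf} gives \eqref{eq-les}.
\end{proof}

\section{Transgression on Lipschitz fibers}\label{s-closed}

Here we prove Theorem \ref{thm-closed}. The algebra is that of \cite[\S I]{bl}. It
needs justification, because the domain of $d^*$ varies with the base point and its
elements need not lie in $H^1$.

Fix a fiber. Let $\D=\Dom d\cap\Dom d^*$ with its graph norm, and let $\D'$ be its
antidual, so that $\D\subseteq\E\subseteq\D'$. By duality, $d$ and $d^*$ extend to
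bounded maps $\E\to\D'$.

\begin{lemma}\label{lem-lie}
Let $\xi$ be a smooth vector field on $Z$ whose flow preserves each $Z_I$. Then
$[d,i_\xi]+[d^*,\xi^*\wedge]:\D\to\D'$ is the restriction of a bounded operator on
$\E$.
\end{lemma}

\begin{proof}
Let $\Phi_\sigma$ be the pull-back by the flow, lifted to $F$ by $\n^F$. It is a
strongly continuous group on $\E$. Let $w,w'\in\D$. Cartan's formula for currents
on $Z_I$ gives
\[
\Phi_\sigma w-w=d\int_0^\sigma\Phi_xi_\xi w\,dx+\int_0^\sigma\Phi_xi_\xi dw\,dx\;.
\]
Since $d$ is the maximal extension, the first integral lies in $\Dom d$. Hence the
derivative of $\langle\Phi_\sigma w,w'\rangle$ at $0$ is
$\langle[d,i_\xi]w,w'\rangle$. By change of variables,
$m_\sigma=\Phi_\sigma^*\Phi_\sigma$ is a smooth family of bundle endomorphisms.
Differentiating
$\langle w,\Phi_\sigma w'\rangle=\langle m_\sigma\Phi_{-\sigma}w,w'\rangle$ at $0$
shows that our operator is $\dot m_0$.
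\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-closed}]
Pull $\E$ back to $\widetilde S=S\times(0,\infty)^2$, and equip it with the scalar
product $\langle t^Nu^{\check N}\cdot,\cdot\rangle$. Put $v=d+\delta$. On smooth
forms compactly supported in the $Z_I$, we have the flat superconnection $\n+a$ and
its flat adjoint $\n+b$, where
\begin{gather*}
a=v+i_T\;,\qquad b=v^*+\widetilde\omega-t^{-1}T^*\wedge\;,\\
v^*=td^*+u\delta^*\;,\qquad
\widetilde\omega=\omega+N\frac{dt}t+\check N\frac{du}u\;.
\end{gather*}
Set $X=\frac12(b-a)$ and $C_0=\frac12(b+a)$. Let $\dd$ be the exterior derivative
of $\widetilde S$. We will prove that $\dd\str[gf(X)]=0$ at a point
$s_0\in\widetilde S$, using the radial trivialization centered there. At $s_0$, the
resolvents map $\E\to\D$ and $\D'\to\E$.

\noindent\textit{Step 1.} We differentiate the resolvent.

We have $v_s^*=h_s^{-1}v^*h_s$. For $w\in\Dom v_s^*$, this gives
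$v_s^*w-v^*w=v^*(h_s-1)w-(h_s-1)v_s^*w$ in $\D'$. Therefore
\[
R^0_{\lambda,s}-R^0_\lambda
=\tfrac12R^0_\lambda\big(v^*(h_s-1)-(h_s-1)v_s^*\big)R^0_{\lambda,s}\;.
\]
The operator $v_s^*R^0_{\lambda,s}$ is continuous in norm, since it is the
projection of $2(\lambda R^0_{\lambda,s}-1)$ onto $(\Ker v)^\perp$. So we may
differentiate at $s_0$. With \eqref{eq-res} and Leibniz's rule, we get
\begin{equation}\label{eq-dR}
\dd R_\lambda=(\lambda+X)^{-1}(\dd X)(\lambda-X)^{-1}\;.
\end{equation}
Here $\dd X:\D\to\D'$ is defined by $\dd v=0$, by
$\dd v^*=-[\widetilde\omega,v^*]$, and by differentiating the bounded terms of
positive degree.

\noindent\textit{Step 2.} We show that $\dd X+[C_0,X]=0$ as a map $\D\to\D'$.

Twice this expression is $\dd(b-a)+b^2-a^2$. By flatness, it vanishes on compactly
supported smooth forms. These are dense in $\E$, so it suffices to see that each
component is bounded on $\E$. The component of degree $0$ is $v^{*2}-v^2=0$. The
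component of degree $1$ vanishes by Step 1. Those of degrees $3$ and $4$ are bundle
endomorphisms. Since $\delta$ and $\delta^*$ anticommute with $i_T$ and
$T^*\wedge$, the component of degree $2$ is
\[
\dd\widetilde\omega+\widetilde\omega^2-[d,i_T]-[d^*,T^*\wedge]\;.
\]
The values of $T$ are brackets of horizontal lifts. The flows of these lifts
preserve the closed sets $M\setminus M_I$, so the flows of their brackets do too.
Hence Lemma \ref{lem-lie} applies.

\noindent\textit{Step 3.} We conclude.

We have $[C_0,X]=(\lambda+X)C_0-C_0(\lambda-X)$. By \eqref{eq-dR} and Step 2,
\[
\dd R_\lambda=(\lambda+X)^{-1}C_0-C_0(\lambda-X)^{-1}\;,\qquad\text{so}\qquad
\dd f(X)=-[C_0,f(X)]\;.
\]
Write $f=\phi_1\phi_2$ with $\phi_1=xe^{x^2/2}$. The operators $C_0\phi_i(X)$ and
$\phi_i(X)C_0$ are of trace class. By cyclicity, $\str[g[C_0,f(X)]]=0$. Thus
$\str[gf(X)]$ is closed.

Conjugation by $t^{N/2}u^{\check N/2}$ turns $X$ into
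$X_{t,u}+\frac N2\frac{dt}t+\frac{\check N}2\frac{du}u$. By Lemma \ref{lem-fc}(d),
the coefficients of $\frac{dt}t$ and $\frac{du}u$ in $\str[gf(X)]$ are
$\varphi^{-1}\alpha_1$ and $\varphi^{-1}\alpha_2$. The $dt\wedge du$ component of
$\dd\str[gf(X)]=0$ is the assertion of the theorem.
\end{proof}

\section{Small time contributions}\label{s-small}

We establish a locality principle in \S\ref{ss-loc}, and use it in \S\ref{ss-cl} to
prove Theorem \ref{thm-small}.

\subsection{Locality}\label{ss-loc}

Let $X$ and $X'$ be operators as in \S\ref{ss-fc}, acting on spaces of
$L^2$-sections over the fibers of two fibrations. We say that they \emph{agree over}
a common invariant open set $O$, at scale $t\leqslant1$, if the following holds.
The sections over $O$ are identified equivariantly. For
$\psi\in\mathscr C_c^\infty(O)$, multiplication by $\psi$ maps $\Dom X$ into
$\Dom X$ and into $\Dom X'$, and
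\[
X\psi-\psi X=X'\psi-\psi X=b_\psi
:=-\tfrac{\sqrt t}2\big(d\psi\wedge+i_{\mathrm{grad}\,\psi}\big)\;.
\]

\begin{lemma}\label{lem-loc}
Let $\rho$ be a bounded bundle endomorphism supported in a fixed compact subset of
$O$. There is $C$ such that, for every $k$,
\[
\big|\str[g\phi(X)\rho]-\str[g\phi(X')\rho]\big|
\leqslant C_k(KK')^C\|\rho\|\,t^k\;.
\]
\end{lemma}

\begin{proof}
Choose invariant $\eta,\psi\in\mathscr C_c^\infty(O)$, with $\eta=1$ on the compact
set and $\psi=1$ near the support of $\eta$. We have
$R'_\lambda\rho-\psi R_\lambda\rho=R'_\lambda b_\psi R_\lambda\rho$. Now
$b_\psi\eta=0$, $\eta\rho=\rho$, $[R_\lambda,\eta]=R_\lambda b_\eta R_\lambda$ and
$[b_\eta,\eta]=0$. Taking $k$ commutators with $\eta$, we get
\[
b_\psi R_\lambda\rho=k!\,b_\psi R_\lambda(b_\eta R_\lambda)^k\rho\;.
\]
When this is expanded by \eqref{eq-res}, at most $q$ factors $B$ occur. Hence
\[
\|\phi(X')\rho-\psi\phi(X)\rho\|\leqslant C_k(KK')^q\|\rho\|\,t^{k/2}\;.
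\]
We pass to the trace norm by Lemma \ref{lem-fc}(a) and \eqref{eq-elem}. Finally,
$\str[g\psi\phi(X)\rho]=\str[g\phi(X)\rho]$.
\end{proof}

\subsection{Spectral gap and Clifford symmetry}\label{ss-cl}

\begin{proof}[Proof of Theorem \ref{thm-small}]
For $X_{t,u}$, we have $K\leqslant C(1+t^{-1/2})(1+\sqrt u)$. Choose invariant
$\rho_i\in\mathscr C_c^\infty(U_i)$ with $\sum_i\rho_i=1$ on $M_\emptyset$.

\noindent\textit{Step 1.} We prove (a).

The operator $\mathbf k=\sum_i\rho_i\delta_i^*$ preserves $\Dom d$, and
$[\delta,\mathbf k]=1$ by \eqref{eq-car}. The operator
$\beta=[d,\mathbf k]=\sum_id\rho_i\wedge\delta_i^*$ is bounded, preserves $\Dom d$,
and satisfies $\beta^{m+1}=0$. Let $v=\sqrt t\,d+\sqrt u\,\delta$ with $u>0$. Then
$[v,\mathbf k]=\sqrt u+\sqrt t\beta$ is invertible and commutes with $v$. So
$\mathbf k'=\mathbf k(\sqrt u+\sqrt t\beta)^{-1}$ satisfies $[v,\mathbf k']=1$, which
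proves exactness. For $w\in\D$, we get
\[
\|w\|^2=\langle\mathbf k'w,v^*w\rangle+\langle\mathbf k'vw,w\rangle
\leqslant\sqrt2\,\|\mathbf k'\|\,\|w\|\,\|(v^*-v)w\|\;.
\]
Hence
\begin{equation}\label{eq-gap}
|v^*-v|\geqslant C^{-1}\sqrt u\,(1+t/u)^{-m/2}\;.
\end{equation}
Now (a) follows from Lemma \ref{lem-fc}(b).

\noindent\textit{Step 2.} We show that, for $t\leqslant1$, $u\geqslant0$ and every
$k$,
\begin{equation}\label{eq-e1}
|\alpha_1(t,u)|+|e(t,u)|\leqslant C_kt^k(1+u)^C\;,\qquad
e(t,u):=\alpha_2(t,u)-\tfrac{\check c}2\kappa(u)\;.
\end{equation}

Write $\approx$ for equality up to an error of this size. Let $X=X_{t,u}$, and let
$X^i=X-\frac{\sqrt u}2(\delta_i^*-\delta_i)$, which commutes with $N_i$. Put
\[
\phi_u(x)=(1+2x^2-u/2)\,e^{x^2-u/4}\;.
\]
This is a combination of two fixed even functions, with bounded coefficients.

Fix $j$, and replace $U_j$ by $M$ in the cover. The intersections of the new cover
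are the $M_{I\setminus\{j\}}$. The new operators $X'$ and $X'^i$ agree with $X$ and
$X^i$ over $U_j$. For the new cover, $\delta_j=e_j\wedge$. So
$\delta_j+\delta_j^*$ is an odd involution which anticommutes with $X'$ and $X'^i$.
It commutes with $g$, $N$ and $\rho_j$, and with $N_i$ for $i\neq j$. An even
operator commuting with an odd involution has supertrace zero. By Lemma
\ref{lem-loc}, for $i\ne j$,
\[
\str[gf'(X)N\rho_j]\approx0\;,\qquad
\str[gf'(X)N_i\rho_j]\approx0\approx\str[g\phi_u(X^i)N_i\rho_j]\;.
\]
For $i=j$, we have $(X')^2=(X'^i)^2-u/4$, so $f'(X')=\phi_u(X'^i)$. By Lemma
\ref{lem-loc} again,
\[
\str[gf'(X)N_i\rho_i]\approx\str[g\phi_u(X^i)N_i\rho_i]\;.
\]
We sum over $j$. This gives $\alpha_1\approx0$. By \eqref{eq-ms} and the sentence
after it, it also gives
\[
\str[gN_if'(X)]\approx\str[gN_i\phi_u(X^i)]
=\kappa(u)\sum_{I\ni i}(-1)^{|I|}\chi_g(H^\bullet(Z_I,F))\;.
\]
Summing over $i$, we obtain \eqref{eq-e1}.

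\noindent\textit{Step 3.} We integrate in $u$.

Let $t\leqslant1$. By \eqref{eq-u0}, $e(t,0)=0$. So Lemma \ref{lem-fc}(c) with $P=1$
gives $|e|\leqslant C't^{-C'}u^{1/4}$ for $u\leqslant1$. By \eqref{eq-gap} and Lemma
\ref{lem-fc}(a),(b), we have $|e|\leqslant C't^{-C'}u^{-C-2}$ for $u\geqslant1$,
with $C$ as in \eqref{eq-e1}. Taking geometric means with \eqref{eq-e1}, we get
$|e|\leqslant C_kt^k\min(u^{1/8},u^{-1})$ for every $k$. This proves (b).
\end{proof}

\section{Large time contributions}\label{s-large}

We prove Theorem \ref{thm-large} in a setting which also covers \S\ref{s-exc}. The
small eigenvalues are described in \S\ref{ss-ss}, and the integral is estimated in
\S\ref{ss-est}.

\subsection{Small eigenvalues and the spectral sequence}\label{ss-ss}

Let $\E$ be a finite orthogonal sum of bundles $\E_U$ with shifted gradings,
possibly coming from different fibrations over $S$. Let $\mathbf N$ be the total
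degree. Consider
\[
v_\e=d+\gamma_0+\e\gamma\;,\qquad v_\e^2=0\;.
\]
We assume that $\gamma_0$ and $\gamma$ are bounded equivariant operators of degree
$1$, which preserve $\Dom d$ and are smooth in norm in radial trivializations. We
also assume that $v_\e$ is parallel for an invariant graded connection $\n_\e$, that
$\n_\e^*-\n_\e=\omega$, and that the parallel transport of $\n_\e$ on $\Dom d$ is
analytic in $\e$. Put
\[
V_\e=\tfrac12(v_\e^*-v_\e)\;,\qquad
\alpha(t;\e)=\varphi\str\Big[g\frac{\mathbf N}2f'(\sqrt tV_\e+B_t)\Big]\;.
\]

Let $(E_r,d_r)$ be the spectral sequence of $((\Dom d)[[\e]],v_\e)$ for the powers
of $\e$. Thus $E_1=H(v_0)$, and
\begin{equation}\label{eq-dr}
d_r[x(0)]=[y(0)]\qquad\text{whenever}\quad v_\e x(\e)=\e^ry(\e)\;.
\end{equation}
Parallel transport preserves this relation. So $(E_r,d_r)$ is a complex of flat
bundles, and $d_r=0$ for $r$ larger than some $\ell\geqslant1$. In \S\ref{s-glue} we
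have $\gamma_0=0$, $\gamma=\delta$ and $\n_\e=\n$, and \eqref{eq-dr} is the usual
zig-zag description of the spectral sequence of a double complex.

Hodge theory gives isometric inclusions $\E\supseteq E_1\supseteq E_2\supseteq\cdots$.
Let $P_r$ be the orthogonal projection onto $E_r$. By the proof of \eqref{eq-omH} and
by \S\ref{ss-tf},
\begin{equation}\label{eq-omr}
\omega^{E_r}=P_r\omega P_r\;.
\end{equation}

\begin{lemma}\label{lem-proj}
For small $|\e|$, there are decreasing orthogonal projections $P_r(\e)$,
$1\leqslant r\leqslant\ell+1$, with $P_r(0)=P_r$. They are smooth in $(s,\e)$,
analytic in $\e$, and commute with $v_\e$, $\mathbf N$ and $G$. Moreover:
\begin{itemize}
\item[(a)] $v_\e P_r(\e)=\e^rv_r(\e)$, with $v_r$ smooth and $v_r(0)=d_r$;
\item[(b)] $|V_\e|\geqslant C^{-1}|\e|^{r-1}$ on $\Ker P_r(\e)$;
\item[(c)] $\im P_{\ell+1}(\e)=\Ker V_\e$ for $\e\neq0$.
\end{itemize}
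\end{lemma}

\begin{proof}
Let $P_1(\e)$ be the spectral projection of $V_\e$ for a small fixed disc around
$0$. Both $P_1(\e)$ and $V_\e P_1(\e)$ are contour integrals of the resolvent, so
they are smooth, and analytic in $\e$. Taking the part of degree $1$, the same holds
for $v_\e P_1(\e)$. This operator vanishes at $\e=0$, so it equals $\e v_1(\e)$.

Suppose that $P_r(\e)$ and $v_r(\e)$ have been constructed. For $x_0\in E_r$, apply
\eqref{eq-dr} to $x(\e)=P_r(\e)x_0$. This gives $v_r(0)=d_r$. Hence the kernel of
$v_r^*(0)-v_r(0)$ on $E_r$ is $E_{r+1}$, which has constant rank on $S$. Let
$P_{r+1}(\e)$ be the spectral projection of $v_r^*(\e)-v_r(\e)$ on $\im P_r(\e)$ for
a small disc around $0$. Then (b) holds for $r+1$. Also $v_r(\e)P_{r+1}(\e)$
vanishes at $\e=0$, which defines $v_{r+1}$.

For $r>\ell$ we have $d_r=0$, so the induction continues with
$P_{r+1}(\e)=P_r(\e)$. Thus $v_\e P_{\ell+1}(\e)$ vanishes to infinite order. By
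analyticity it is zero. Together with (b), this gives (c).
\end{proof}

\subsection{Estimating the integral}\label{ss-est}

\begin{proof}[Proof of Theorem \ref{thm-large} in the setting of \S\ref{ss-ss}]
Replacing $\gamma$ by $-\gamma$ multiplies $d_r$ by $(-1)^r$ and leaves
$\alpha^{(r)}$ unchanged. So we may assume that $\e>0$. We must show that the
integral of
\[
\Delta(t)=\alpha(t;\e)-\frac{c_{\ell+1}}2
-\sum_{k=0}^\ell\Big(\alpha^{(k)}(\e^{2k}t)-\frac{c_{k+1}}2\Big)
\]
against $dt/t$ over $[\tau,\infty)$ tends to $0$. For $t\geqslant\tau$, the constants
$K$ and $K'$ in Lemma \ref{lem-fc} are bounded in all the comparisons below. Set
\[
\mathcal I_0=[\tau,\e^{-1}]\;,\qquad
\mathcal I_r=[\e^{1-2r},\e^{-1-2r}]\quad(1\leqslant r\leqslant\ell)\;.
\]

\noindent\textit{Step 1.} We treat the intervals $\mathcal I_r$.

Let $r\geqslant1$, $t\in\mathcal I_r$ and $y=\e^{2r}t\in[\e,\e^{-1}]$. By Lemma
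\ref{lem-proj}(b) and \eqref{eq-elem}, the resolvent of $\sqrt tV_\e$ on
$\Ker P_r(\e)$ is $\OO(|\lambda|\e/\sqrt y)$. On $\im P_r(\e)$, we use Lemma
\ref{lem-proj}(a). We obtain
\[
\Big\|(\lambda-\sqrt tV_\e)^{-1}
-\Big(\lambda-\frac{\sqrt y}2(d_r^*-d_r)\Big)^{-1}P_r\Big\|
\leqslant C|\lambda|\,\e\big(y^{-1/2}+1+y^{1/2}\big)
\leqslant3C|\lambda|\sqrt\e\;.
\]
Also $B_t=\omega/2+\OO(\sqrt\e)$. By Lemma \ref{lem-fc}(c) and \eqref{eq-omr},
\[
\alpha(t;\e)=\alpha^{(r)}(\e^{2r}t)+\OO(\e^{1/4})\qquad\text{on }\mathcal I_r\;.
\]
The same holds for $r=0$, since $\sqrt t(V_\e-V_0)=\OO(\sqrt\e)$ on $\mathcal I_0$.

On $\mathcal I_r$, we have $\e^{2k}t\geqslant\e^{-1}$ for $k<r$, and
$\e^{2k}t\leqslant\e$ for $k>r$. Up to $\OO(\e^{1/4})$, the form
$\alpha^{(k)}(\e^{2k}t)$ therefore equals $c_{k+1}/2$ in the first case and $c_k/2$
in the second. This follows from \eqref{eq-lim}, and from Lemma \ref{lem-fc}(c) and
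\eqref{eq-ms} when $k=0$. The constants telescope, so $\Delta=\OO(\e^{1/4})$. The
intervals $\mathcal I_r$ thus contribute $\OO(\e^{1/4}|\log\e|)$.

\noindent\textit{Step 2.} We treat $t\geqslant\e^{-1-2\ell}$.

Apply Lemma \ref{lem-fc}(c) with $P=P_{\ell+1}(\e)$, $V'=0$ and $B'=\omega/2$. By
Lemma \ref{lem-proj}(b),(c), we may take $\eta=C(\e^{2\ell}t)^{-1/2}$. The graded
representation $\im P_{\ell+1}(\e)$ is isomorphic to $E_{\ell+1}$. So \eqref{eq-ms}
gives $\alpha(t;\e)=c_{\ell+1}/2+\OO((\e^{2\ell}t)^{-1/4})$. The other terms of
$\Delta$ satisfy the same bound. This range contributes $\OO(\e^{1/4})$, and
\eqref{eq-large} follows.
\end{proof}

\section{Cutting along a non-transversal hypersurface}\label{s-exc}

In \S\ref{ss-rot}, we check that \S\ref{s-large} applies to $v_\theta$. In
\S\ref{ss-rig}, we prove Theorem \ref{thm-exc} and Corollary \ref{cor-exc}.

\subsection{Rotating the gluing}\label{ss-rot}

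Let $d^H\zeta$ be the horizontal differential of $\zeta$. On
$\E=\E_{M^{11}}\oplus\E_{M^{22}}$, set
\begin{equation}
A_\theta=v_\theta+\n_\theta+i_T\;,\qquad\n_\theta=\n+\theta\,d^H\zeta\,J\;.
\end{equation}
Over $W$ this is $e^{-\theta\zeta J}Ae^{\theta\zeta J}$, and outside a compact subset
of $W$ it is $A$. Hence $A_\theta$ is flat. Since $J$ is skew-adjoint,
$\n_\theta^*-\n_\theta=\omega$.

Consider the map which is the identity on the negative side, $e^{\pi\zeta J/2}$ on
$W$, and $(w_1,w_2)\mapsto(-w_2,w_1)$ on the positive side. It is an equivariant
isometry $\E\to\E_{M^{12}}\oplus\E_{M^{21}}$, and it takes $A_{\pi/2}$ to $A$.

The total differential of $\zeta$ has compact support in $W$, and short horizontal
curves meeting this support stay in $W$. So $d\zeta\wedge J$ is smooth in radial
trivializations. Along a short path from $s_0$ to $s$, the parallel transport of
$\n_\theta$ is that of $\n$ composed with $e^{-\theta(\zeta_s-\zeta_{s_0})J}$. It is
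analytic in $\theta$ and commutes with $v_\theta$. Hence \S\ref{s-large} applies at
every $\theta_0$, with $\e=\theta-\theta_0$.

We call $\theta_0$ \emph{regular} if $\dim H(v_\theta)$ is constant near $\theta_0$.
By Lemma \ref{lem-proj}(c), all but finitely many points of $[0,\pi/2]$ are regular,
and $E_\infty^\theta=H(v_\theta)$ at regular points. The same lemma shows that the
orthogonal projection $P_\theta$ onto $E^\theta_\infty$ is smooth on all of
$S\times[0,\pi/2]$. The flat connection of $E_\infty^\theta$ is
$P_\theta\n_\theta P_\theta$, since each passage to cohomology compresses the
connection by the harmonic projection \cite[Props. 2.6, 3.14]{bl}. So
$E_\infty^\theta$ is a smooth path of flat Hermitian bundles.

The smooth sections of this path are exactly the classes of smooth families of
$v_\theta$-cocycles. Therefore neither the path nor the spectral sequences, as flat
bundles, depend on the metrics or on the horizontal distributions. Together with
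\eqref{eq-Lanom}, this proves the last assertion of Theorem \ref{thm-exc}.

\subsection{Rigidity across jumps of the cohomology}\label{ss-rig}

\begin{proof}[Proof of Theorem \ref{thm-exc}]
Let $C_t$ and $X_t$ be the operators $C$ and $X$ of \S\ref{ss-tf} for
$t^{N/2}A_\theta t^{-N/2}$. Fix an even degree $j>0$, and set
\begin{gather*}
\alpha(t,\theta)=\varphi\str\Big[g\frac N2f'(X_t)\Big]^{[j]}\;,\qquad
\mu(t,\theta)=-\frac12\varphi\str\big[g\dot C_tf''(X_t)\big]^{[j]}\;,\\
\mathscr U_\tau(\theta)=-\int_\tau^\infty\alpha(t,\theta)\frac{dt}t\;.
\end{gather*}

\noindent\textit{Step 1.} We derive a variation formula.

The fibers are closed, so the operators $\phi(X_t)$ have smooth kernels, and the
proof of Lemma \ref{lem-rig} applies. We use it over $S\times(0,\infty)$, where
$X=X_t+\frac N2\frac{dt}t$ and $\dot C=\dot C_t$. The $dt$ component reads
\[
\frac\partial{\partial\theta}\varphi\str\Big[g\frac N2X_tf''(X_t)\Big]^{[j]}
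\equiv t\frac{\partial\mu}{\partial t}\;.
\]
Differentiating \eqref{eq-scale} at $a=1$, with $\phi=f'$, we rewrite this as
\begin{equation}\label{eq-var}
\Big(j+2t\frac\partial{\partial t}\Big)\frac{\partial\alpha}{\partial\theta}
\equiv t\frac{\partial\mu}{\partial t}\;.
\end{equation}

\noindent\textit{Step 2.} We show that, as $t\to0$, uniformly in $\theta$,
\begin{equation}\label{eq-t0}
\mu(t,\theta)=\OO(t^\infty)\;,\qquad\alpha(t,0)-\alpha(t,\pi/2)=\OO(t^\infty)\;.
\end{equation}

We have $\dot C_t=\rho_t\otimes J$, where
$\rho_t=\frac{\sqrt t}2(d\zeta\wedge-i_{\mathrm{grad}\,\zeta})+d^H\zeta$ is compactly
supported in $W$. Extend $\zeta$ to each $M^{ab}$ by $0$ and $1$. Let $X_t^{11}$ be
the undeformed operator of $M^{11}$. Over $W$, the operator $X_t$ agrees with
$e^{-\theta\zeta J}(X_t^{11}\otimes1)e^{\theta\zeta J}$ on $\E_{M^{11}}\otimes\C^2$.
For the latter, the supertrace defining $\mu$ contains the factor
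$\operatorname{Tr}J=0$. So Lemma \ref{lem-loc} gives the first estimate.

The second expression is $\sum_{a,b}(-1)^{a+b}\alpha_{M^{ab}}(t)^{[j]}$. Insert
$1=(1-\zeta)+\zeta$ in each supertrace. By Lemma \ref{lem-loc}, up to
$\OO(t^\infty)$, the first part depends only on $a$ and the second only on $b$. Both
cancel in the sum.

\noindent\textit{Step 3.} We compute the limit of $\mu$ as $t\to\infty$, modulo exact
forms, on a compact interval of regular points.

Write $P=P_\theta$, and let $b=[\dot P,P]$. This is a skew-adjoint smoothing
operator, and the unitary flow it generates identifies the bundles $\im P_\theta$.
Since $\str[g[C_t,b]f''(X_t)]$ is exact, we may replace $\dot C_t$ in $\mu$ by
\[
\dot C_t+[C_t,b]=\sqrt t\,Y_0+Y_1+t^{-1/2}Y_2\;.
\]
Here $Y_k$ is a bounded $k$-form independent of $t$. With
$D=\frac12(v_\theta+v_\theta^*)$, we have $Y_0=\dot D+[D,b]$. Differentiating $DP=0$
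gives $Y_0P=0$, and taking adjoints gives $PY_0=0$.

Let $V^{-1}$ be the partial inverse of $\frac12(v^*_\theta-v_\theta)$. Then
\[
(1-P)f''(X_t)(1-P)=t^{-1}V^{-1}(X_t-B_t)f''(X_t)(X_t-B_t)V^{-1}\;.
\]
By Lemma \ref{lem-fc}(a), this is $\OO(t^{-1})$ in trace norm. So the terms with
$Y_0$ and $Y_2$ tend to $0$. By Lemma \ref{lem-fc}(c), $f''(X_t)$ tends to
$f''(P\omega P/2)$ in trace norm. Finally, under the above identification, $PY_1P$ is
the $\theta$-derivative of $C^\infty:=P(\n_\theta+\omega/2)P$. Hence
\begin{equation}\label{eq-tinf}
\mu(t,\theta)\equiv-\frac12\varphi
\str\big[g\dot C^\infty f''(\omega^{E^\theta_\infty}/2)\big]^{[j]}+o(1)\;,
\end{equation}
uniformly on the interval. In the same way, by \eqref{eq-ms},
$\alpha(t,\theta)=\OO(t^{-1/4})$ there.

\noindent\textit{Step 4.} We integrate across the jumps.

Let $[\theta_1,\theta_2]$ consist of regular points. We integrate \eqref{eq-var}
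against $\frac{dt}t\,d\theta$ over $[\tau,\infty)\times[\theta_1,\theta_2]$. By
\eqref{eq-L} and \eqref{eq-tinf},
\begin{multline}\label{eq-int}
\mathscr U_\tau(\theta_1)-\mathscr U_\tau(\theta_2)
-L_g\big(E_\infty|_{[\theta_1,\theta_2]}\big)^{[j]}\\
\equiv\frac2j\big(\alpha(\tau,\theta_2)-\alpha(\tau,\theta_1)\big)
-\frac1j\int_{\theta_1}^{\theta_2}\mu(\tau,\theta)\,d\theta\;.
\end{multline}
All terms except $\mathscr U_\tau$ extend continuously to the non-regular points. At
any $\theta_0$, the part of degree $j$ of \eqref{eq-large} gives
\[
\lim_{\theta\to\theta_0,\ \theta\neq\theta_0}\mathscr U_\tau(\theta)
=\mathscr U_\tau(\theta_0)+\sum_r\T_g(E_r^{\theta_0},d_r)^{[j]}\;.
\]
This limit is the same from both sides. So when we add \eqref{eq-int} over the
maximal intervals of regular points, the interior jumps cancel. By \eqref{eq-t0}, we
are left with
\[
\mathscr U_\tau(0)-\mathscr U_\tau(\pi/2)+\mathscr R_g^{[j]}\equiv\OO(\tau^\infty)\;.
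\]
The first two terms equal $\sum_{a,b}(-1)^{a+b}\T_g^\tau(M^{ab})^{[j]}$. Letting
$\tau\to0$, we obtain \eqref{eq-exc}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-exc}]
Averaging over $\pi_1(S)\times G$ gives an invariant flat metric $h_0$ on every flat
$G$-bundle $E$, and it does so smoothly along paths. For a given metric $h$, put
$\sigma(E)=\widetilde f_g(E,h_0,h)^{[>0]}$. This does not depend on $h_0$, because
$\omega^E=0$ along the segment between two flat metrics. For flat metrics, the forms
$\T_g(E,\partial)^{[>0]}$ and $L_g$ vanish, and the induced metric on cohomology is
flat. By \eqref{eq-anom} and \eqref{eq-Lanom},
\[
\T_g(E_r^\theta,d_r)^{[>0]}\equiv\sigma(E^\theta_r)-\sigma(E^\theta_{r+1})\;,\qquad
L_g(E_\infty)\equiv\sigma(E_\infty^{\pi/2})-\sigma(E^0_\infty)\;.
\]
Hence $\mathscr R_g\equiv\sigma(E_1^0)-\sigma(E_1^{\pi/2})
=\sum_{a,b}(-1)^{a+b}\sigma(H^\bullet(Z^{ab},F))$. The corollary now follows from
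\eqref{eq-exc}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bg} J.-M. Bismut and S. Goette, \emph{Families torsion and Morse
functions}, Ast\'erisque \textbf{275} (2001).

\bibitem{ble} J.-M. Bismut and G. Lebeau, \emph{Complex immersions and Quillen
metrics}, Publ. Math. IH\'ES \textbf{74} (1991).

\bibitem{bl} J.-M. Bismut and J. Lott, \emph{Flat vector bundles, direct images and
higher real analytic torsion}, J. Amer. Math. Soc. \textbf{8} (1995), 291--363.

\bibitem{bz} J.-M. Bismut and W. Zhang, \emph{An extension of a theorem by Cheeger
and M\"uller}, Ast\'erisque \textbf{205} (1992).

\bibitem{brl} J. Br\"uning and M. Lesch, \emph{Hilbert complexes}, J. Funct. Anal.
\textbf{108} (1992), 88--132.

\bibitem{bm} J. Br\"uning and X. Ma, \emph{On the gluing formula for the analytic
torsion}, Math. Z. \textbf{273} (2013), 1085--1117.

\bibitem{bu} U. Bunke, \emph{On the gluing problem for the $\eta$-invariant},
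J. Differential Geom. \textbf{41} (1995), 397--448.

\bibitem{c} J. Cheeger, \emph{Analytic torsion and the heat equation}, Ann. of Math.
\textbf{109} (1979), 259--322.

\bibitem{fa} M. Farber, \emph{Singularities of the analytic torsion},
J. Differential Geom. \textbf{41} (1995), 528--572.

\bibitem{g2} S. Goette, \emph{Morse theory and higher torsion invariants II},
arXiv:math/0305287.

\bibitem{g} S. Goette, \emph{Torsion invariants for families}, arXiv:0804.3020.

\bibitem{gr} P. Greiner, \emph{An asymptotic expansion for the heat equation}, Arch.
Rational Mech. Anal. \textbf{41} (1971), 163--218.

\bibitem{ig} K. Igusa, \emph{Axioms for higher torsion invariants of smooth
bundles}, J. Topol. \textbf{1} (2008), 159--186.

\bibitem{les} M. Lesch, \emph{A gluing formula for the analytic torsion on singular
spaces}, Anal. PDE \textbf{6} (2013), 221--256.

\bibitem{lu} W. L\"uck, \emph{Analytic and topological torsion for manifolds with
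boundary and symmetry}, J. Differential Geom. \textbf{37} (1993), 263--322.

\bibitem{ma} X. Ma, \emph{Functoriality of real analytic torsion forms}, Israel J.
Math. \textbf{131} (2002), 1--50.

\bibitem{mm} R. Mazzeo and R. Melrose, \emph{The adiabatic limit, Hodge cohomology
and Leray's spectral sequence for a fibration}, J. Differential Geom. \textbf{31}
(1990), 185--213.

\bibitem{mu} W. M\"uller, \emph{Analytic torsion and $R$-torsion of Riemannian
manifolds}, Adv. Math. \textbf{28} (1978), 233--305.

\bibitem{py} M. Puchol and J. Yan, \emph{Generalized Morse functions, excision and
higher torsions}, arXiv:2407.17100.

\bibitem{pzz} M. Puchol, Y. Zhang and J. Zhu, \emph{Adiabatic limit, Witten
deformation and analytic torsion forms}, arXiv:2009.13925.

\bibitem{pzz2} M. Puchol, Y. Zhang and J. Zhu, \emph{A comparison between the
Bismut-Lott torsion and the Igusa-Klein torsion}, arXiv:2105.11985.

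\bibitem{rs} D. B. Ray and I. M. Singer, \emph{$R$-torsion and the Laplacian on
Riemannian manifolds}, Adv. Math. \textbf{7} (1971), 145--210.

\bibitem{te} N. Teleman, \emph{The index of signature operators on Lipschitz
manifolds}, Publ. Math. IH\'ES \textbf{58} (1983), 39--78.

\bibitem{vi} S. M. Vishik, \emph{Generalized Ray-Singer conjecture. I. A manifold
with a smooth boundary}, Comm. Math. Phys. \textbf{167} (1995), 1--102.

\bibitem{yan} J. Yan, \emph{A new proof of gluing formula for analytic torsion
forms}, arXiv:2301.02591.

\bibitem{z1} J. Zhu, \emph{On the gluing formula of real analytic torsion forms},
arXiv:1405.3025.

\bibitem{z2} J. Zhu, \emph{Gluing formula of real analytic torsion forms and
adiabatic limit}, arXiv:1405.5698.

\bibitem{z3} J. Zhu, \emph{A comparison of the absolute and relative real analytic
torsion forms}, arXiv:2203.06572.

\end{thebibliography}

\end{document}
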